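\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wg}{Wg}

\begin{document}

\title[Exact additivity for conjugate pairs]{Minimum output entropy is exactly additive on logarithmically many conjugate pairs of random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi_n$ be the tensor product of a Haar random quantum channel $M_n\to M_k$ and its complex conjugate. Fukuda and Nechita showed that, for fixed $r$, products of Bell states are asymptotically optimal for $\Psi_n^{\otimes r}$ among well-behaved inputs which do not depend on the channel. We minimize over all inputs, in finite dimension. For large $k$, almost surely for large $n$, the identity $S_{\min}(\Psi_n^{\otimes r})=rS_{\min}(\Psi_n)$ holds exactly for every $r\le c_k\log n$. There are precisely $r!$ minimizers, and they are not products of Bell states. For inputs which do not depend on the channel, we show that products of Bell states remain asymptotically optimal for every $k\ge2$ and $r=o(n)$.
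\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimum output entropy $S_{\min}(\Lambda)=\min_\rho S(\Lambda(\rho))$ of the tensor powers of $\Psi_n=\Phi_n\otimes\bar\Phi_n$. Here $\Phi_n$ is the channel defined by a Haar isometry $\C^n\to\C^k\otimes\C^n$, with $k$ fixed and $n$ large. Such \emph{conjugate pairs} are the standard counterexamples to additivity. Hayden and Winter \cite{HW} observed that they send the Bell state to a state with a large eigenvalue. Hastings \cite{Has} used this effect to obtain $S_{\min}(\Phi\otimes\bar\Phi)<2S_{\min}(\Phi)$ for random unitary channels; see \cite{ASW,BCN} for Haar isometries. Collins and Nechita \cite{CN} found the limiting spectrum of the output of the Bell state. It is that of
\[
C=k^{-1}\Omega_k+(k^{-2}-k^{-3})I,
\]
where $\Omega_k$ is the projection on the Bell vector of $\C^k\otimes\C^k$.

Hastings also conjectured that entanglement between different conjugate pairs brings no further gain:
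\begin{equation}\label{eq:conj}
S_{\min}(\Psi^{\otimes r})=rS_{\min}(\Psi),\qquad \Psi=\Phi\otimes\bar\Phi .
\end{equation}
Guo, Yao and Zhou \cite{GYZ} recently proved the analogue of \eqref{eq:conj} for R\'enyi entropies of order $2,3,\dots,\infty$. Building on a construction of Wang, they also showed that \eqref{eq:conj} itself fails for some channels. A proof for random channels must therefore use their randomness.

For the random pair $\Psi_n$, the closest earlier result is that of Fukuda and Nechita \cite[Theorem 5.2]{FN}; see \cite{CFN} for $r=1$ and \cite{FN2} for orthogonal channels. They fix $r$ and take a deterministic sequence of inputs which is \emph{well-behaved}, meaning that its overlaps with all products of Bell projections converge. They prove that the limiting output entropy is at least $rS(C)$, the value given by products of Bell states. This does not bound $S_{\min}$ from below, because a minimizer depends on the channel.

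Our main result is the identity \eqref{eq:conj} for this model, with no assumption on the input and no error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$, and for each $k\ge k_0$ a constant $c_k>0$, such that almost surely the following holds for all large $n$. The channel $\Psi_n$ has a unique optimal input, which is a pure state $\psi_\star$. For every $1\le r\le c_k\log n$,
\[
S_{\min}(\Psi_n^{\otimes r})=r\,S_{\min}(\Psi_n)<2r\,S_{\min}(\Phi_n).
\]
The optimal inputs of $\Psi_n^{\otimes r}$ are exactly the $r!$ states obtained by matching the copies of $\Phi_n$ with the copies of $\bar\Phi_n$ and putting $\psi_\star$ on each matched pair.
\end{theorem}

Our second result stays in the setting of \cite{FN}. It allows an almost linear number of copies and arbitrary deterministic inputs. It also shows that the value $S(C)$ is specific to that setting.

\begin{theorem}\label{thm:det}
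Let $k\ge2$.
\begin{enumerate}
\item[(a)] If $r_n=o(n)$ and $\rho_n$ are deterministic input states, then almost surely
\[
\liminf_{n\to\infty}\ r_n^{-1}S\big(\Psi_n^{\otimes r_n}(\rho_n)\big)\ge S(C),
\]
with equality for products of Bell states.
\item[(b)] Almost surely, $\limsup_n S_{\min}(\Psi_n)\le S(C)-\dfrac{\log k}{4k^3}$.
\end{enumerate}
\end{theorem}

We do not prove \eqref{eq:conj} for all $r$ at a fixed $n$. The restriction on $r$ in Theorem \ref{thm:main} is used both in a net argument and in the control of error terms. We have not computed $k_0$.

The proof of Theorem \ref{thm:main} has two main ingredients. The first is a bound on the outputs of $\Psi_n^{\otimes r}$, uniform over all inputs whose Bell pairs lie along one matching. It is a finite-dimensional relative of the Haagerup inequality for products of free groups used by Collins and Youn \cite{CY}. The second is a measurement which selects a matching and barely changes the output entropy. Together they place every minimizer exponentially close to a product state. There we apply a quantitative form of the local additivity discovered by Gour and Friedland \cite{GF}.

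Section \ref{sec:tools} collects notation and tools. The uniform output bound is proved in Section \ref{sec:outputs}, and a single pair is analyzed in Section \ref{sec:one}. Section \ref{sec:matching} treats one matching, and Section \ref{sec:opt} completes the proof of Theorem \ref{thm:main}. Deterministic inputs are the subject of Section \ref{sec:det}. Appendix \ref{sec:wick} contains the norm estimate for Wick products needed in Section \ref{sec:outputs}.

\section{Random quantum channels and entropy estimates}\label{sec:tools}

We first describe the model, then projections acting on pairs of spaces, and finally some bounds on the relative entropy.

\subsection*{Random quantum channels}
Let $V:\C^n\to\C^k\otimes\C^n$ be a Haar isometry and put $\Phi(X)=\Tr_{\C^n}(VXV^*)$. The channel $\bar\Phi$ is defined by $\bar V$. We usually drop the index $n$. Tracing out $\C^k$ instead would give the same output entropies on pure inputs.

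We write $\tr$ for the normalized trace and $\|\cdot\|_q$ for the Schatten norms. The symbol $\|\cdot\|$ is the operator norm of an operator or the Euclidean norm of a vector. We abbreviate $\Lambda[\psi]=\Lambda(\psi\psi^*)$, and $\Lambda^*$ is the adjoint map. Logarithms are natural. The letter $\kappa$ and the notation $O(\cdot)$ refer to absolute constants, which may change from line to line.

We identify $\C^d\otimes\C^d$ with $M_d$ so that $(A\otimes B^\T)x=AxB$. The Bell vector is $\omega_d=I/\sqrt d$, and $\Omega_d=\omega_d\omega_d^*$. Put $\cH=\C^n\otimes\C^n$. For $x\in\cH$, let $\|x\|_\infty$ be the operator norm of the corresponding matrix. By \cite{CN} and \cite[Theorem 4.3]{FN},
\begin{equation}\label{eq:bell}
\Psi[\omega_n]\to C\quad\text{almost surely.}
\end{equation}
We shall use that
\begin{equation}\label{eq:logC}
-\log C=\lambda_0I-\lambda\Omega_k,\qquad \lambda_0=\log\frac{k^3}{k-1},\qquad \lambda=\log\Big(1+\frac{k^2}{k-1}\Big).
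\end{equation}
In particular $S(C)=2\log k-k^{-1}\log k+O(1/k)$.

The $k^2$ Weyl unitaries form an orthogonal basis of $M_k$ containing $I$. Let $(u_w)$ be the $k^4$ products $u\otimes v^\T$ of two of them, and put $T_w=\Psi^*(u_w)$. Since $\Psi^*(a\otimes b^\T)=\Phi^*(a)\otimes\Phi^*(b)^\T$, we have $T_wx=\Phi^*(u)x\Phi^*(v)$. Hence
\begin{equation}\label{eq:Tw}
\|T_wx\|\le\|x\|,\qquad \|T_wx\|_\infty\le\|x\|_\infty .
\end{equation}

\subsection*{Projections on pairs of spaces}
The space $\cH^{\otimes r}$ has $r$ \emph{top legs}, which feed $\Phi$, and $r$ \emph{bottom legs}, which feed $\bar\Phi$. An \emph{edge} $s=(i,j)$ consists of the $i$-th top leg and the $j$-th bottom leg. The edge $(i,i)$ is called the $i$-th \emph{site}. A permutation $\pi\in\mathcal S_r$ is viewed as the set of edges $(i,\pi(i))$. For an operator $A$ on $\cH$, we write $A^s$ for $A$ acting on the edge $s$.

Two edges \emph{meet} if they share exactly one leg. In that case, contracting the common leg multiplies two matrices, so
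\begin{equation}\label{eq:meet}
\|(xx^*)^s(yy^*)^{s'}\|\le\|x\|\,\|y\|\,\|x\|_\infty\|y\|_\infty\qquad(x,y\in\cH).
\end{equation}
The next lemma uses a standard argument for spectral gaps \cite{FNW}.

\begin{lemma}\label{lem:gap}
Let $x\in\cH$ be a unit vector with $\|x\|_\infty^2\le1/(4r)$, and let $\mathcal K$ be the common kernel of the $(xx^*)^s$, with $s$ in a given set of edges. Then $\operatorname{dist}(\phi,\mathcal K)^2\le2\sum_s\|(xx^*)^s\phi\|^2$ for every $\phi\in\cH^{\otimes r}$.
\end{lemma}

\begin{proof}
Any two projections satisfy $EE'+E'E\ge-\|EE'\|(E+E')$, and $EE'\ge0$ if they commute. An edge meets at most $2r$ others. By \eqref{eq:meet}, the operator $A=\sum_s(xx^*)^s$ satisfies $A^2\ge A/2$, so its nonzero eigenvalues are at least $1/2$.
\end{proof}

\subsection*{Relative entropy and weighted norms}
For a state $\tau>0$, put $D(\rho\|\tau)=\Tr\rho(\log\rho-\log\tau)$ and $\|X\|_\tau=\|\tau^{-1/4}X\tau^{-1/4}\|_2$. This is a Hilbert norm, for which $\tau$ is a unit vector orthogonal to the traceless matrices. If $\tau\ge t\tau'$, then $\|X\|_\tau^2\le t^{-1}\|X\|_{\tau'}^2$, by operator monotonicity of the square root.

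The following bound comes from the usual interpolation method for sandwiched R\'enyi divergences \cite{Bei}.

\begin{lemma}\label{lem:interp}
For a channel $\Lambda$, a Hermitian operator $A$ and a unit vector $\psi$,
\[
D(\Lambda[\psi]\|\tau)\le4\langle\psi,A\psi\rangle+\sup_{y\in\mathbb R}\log\big\|\Lambda[e^{-(1+iy)A}\psi]\big\|_\tau^2 .
\]
\end{lemma}

\begin{proof}
Let $W$ be a Stinespring isometry, with $W\phi$ viewed as a matrix such that $\Lambda[\phi]=(W\phi)(W\phi)^*$. Put $F(z)=\tau^{-z/4}\,W(e^{-zA}\psi)$, and call $M$ the supremum in the statement. Then $\|F(iy)\|_2=1$ and $\|F(1+iy)\|_4^4\le e^M$. The three lines theorem for Schatten norms gives
\[
\log\|F(\theta)\|_q\le\theta M/4,\qquad 1/q=1/2-\theta/4,\quad 0\le\theta\le1 .
\]
Both sides vanish at $\theta=0$. With $\rho=\Lambda[\psi]$, the derivative of the left side at $0$ is $-\frac14\Tr\rho\log\tau-\langle\psi,A\psi\rangle-\frac14S(\rho)$.
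\end{proof}

The case $A=0$ gives the familiar inequality
\begin{equation}\label{eq:chi}
D(\rho\|\tau)\le\log\|\rho\|_\tau^2\le\|\rho-\tau\|_\tau^2 .
\end{equation}

\section{Output states for inputs depending on the channel}\label{sec:outputs}

This section provides the probabilistic estimate behind Theorem \ref{thm:main}. Until the end of Section \ref{sec:opt}, except in Proposition \ref{prop:notbell}, the integer $k$ is larger than a suitable absolute constant.

We realize $V$ as $GR$. Here $G$ is a $kn\times n$ matrix of independent centered complex Gaussians of variance $1/(kn)$, and $R=(G^*G)^{-1/2}$. By the standard bounds on extreme singular values \cite{AS}, almost surely $\|R-I\|\le\kappa k^{-1/2}$ for large $n$. The vector $\zeta=(R\otimes R^\T)\omega_n=R^2/\sqrt n$ then satisfies
\begin{equation}\label{eq:zeta}
\|\zeta-\omega_n\|\le\kappa k^{-1/2},\qquad\|\zeta\|_\infty\le2/\sqrt n .
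\end{equation}
Let $Z$ be the orthogonal projection on $\C\zeta$.

\begin{definition}
For $\pi\in\mathcal S_m$, a vector $\phi\in\cH^{\otimes m}$ is \emph{$\pi$-admissible} if $Z^s\phi=0$ for every edge $s\notin\pi$. When $\pi$ is the identity we say \emph{admissible}.
\end{definition}

For $m=1$ every vector is admissible. Define a linear map $\cE$ by
\begin{equation}\label{eq:E}
\Psi(X)=k^{-2}\Tr(X)\,I+\langle\zeta,X\zeta\rangle\,(C-k^{-2}I)+\cE(X).
\end{equation}

\begin{proposition}\label{prop:out}
Almost surely, the following hold for all large $n$.
\begin{enumerate}
\item[(a)] If $m\le\log n/(8\log k)$ and $\phi,\phi'\in\cH^{\otimes m}$ are admissible, then
\[
\|\cE^{\otimes m}(\phi\phi'^*)\|_2\le(\kappa k^{-3/2})^m\|\phi\|\,\|\phi'\| .
\]
\item[(b)] $\Psi(\rho)\le\kappa C$ for every state $\rho$.
\item[(c)] $S_{\min}(\Phi)\ge\log k-\kappa/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
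Put $Y(a)=G^*(a\otimes I)G$, so that $\Phi^*(a)=RY(a)R$. We work on the event of Theorem \ref{thm:wick}, which bounds the Wick products $\cY_m$ of these matrices.

(a) We have $\cE^*(I)=0$, and for traceless $a,b$,
\begin{gather*}
\cE^*(a\otimes I)=RY(a)R\otimes I,\qquad \cE^*(I\otimes b^\T)=I\otimes(RY(b)R)^\T,\\
\cE^*(a\otimes b^\T)=(R\otimes R^\T)\big[Y(a)\otimes Y(b)^\T-k^{-1}\tr(ab)\,\Omega_n\big](R\otimes R^\T).
\end{gather*}
By duality, we must bound $\langle\phi',\cE^{*\otimes m}(c)\phi\rangle$ when $\|c\|_2=1$. Split $c$ into $4^m$ orthogonal parts $c_J\otimes I$, where $J$ is a set of legs and $c_J$ is traceless on each leg of $J$. It suffices to treat one part, and we may assume that $J$ contains a leg of every site. If $m_1$ sites have only one leg in $J$, then $\|c_J\|_2\le k^{-m_1/2}$.

Absorb the factors $R$ and $R^\T$ on the legs of $J$ into $\phi$ and $\phi'$, at a cost $\kappa^m$. By admissibility, the new vectors are killed by $\Omega_n^{(i,j)}$ whenever $i\ne j$ and both legs lie in $J$.

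We expand the remaining operator into Wick products \cite[Chapter 3]{Jan}. By linearity, it is enough to describe the expansion when $c_J$ is a product of traceless matrices $a_x$, $x\in J$, transposed on the bottom legs. Leg $x$ carries
\[
Y(a_x)_{p_xq_x}=\sum_{u,v,e}\bar G_{(u,e),p_x}\,(a_x)_{uv}\,G_{(v,e),q_x}.
\]
Draw an arrow $x\to y$ when the $G$ of leg $x$ is contracted with the $\bar G$ of leg $y$. The terms are then indexed by the partial permutations of $J$, which decompose into paths and cycles. A component $x_1\to\dots\to x_l$ contributes
\[
(kn)^{1-l}\,\delta_{q_{x_1}p_{x_2}}\cdots\delta_{q_{x_{l-1}}p_{x_l}}\times
\begin{cases}
Y(a_{x_1}\cdots a_{x_l})_{p_{x_1}q_{x_l}}&\text{for a path},\\
\tr(a_{x_1}\cdots a_{x_l})\,\delta_{p_{x_1}q_{x_l}}&\text{for a cycle}.
\end{cases}
\]
The factors $Y$ coming from all the paths stand in a single Wick product.

Each component thus has $l$ wires, at most one of which carries a $Y$. Since the bottom legs are transposed, a wire between a top and a bottom leg is \emph{bent}: it joins two input indices or two output indices. The other wires join an input to an output. A component has the same number $b\le\lfloor l/2\rfloor$ of bent wires on each side.

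A bent wire is a copy of $\sqrt n\,\omega_n$. So a term with $p$ paths is, up to the factors $(kn)^{1-l}$, of the form $A^*(\cY_p(c')\otimes I)A'$. Here some factors of $\cY_p$ are transposed, the maps $A,A'$ append copies of $\sqrt n\,\omega_n$ and permute legs, and $c'$ is obtained from $c_J$ by multiplications and normalized traces. For Hilbert--Schmidt norms, the multiplication $M_k\otimes M_k\to M_k$ has norm $\sqrt k$, and $\tr$ has norm at most $1$. By Theorem \ref{thm:wick}, the norm of the term is at most
\begin{equation}\label{eq:term}
\|c_J\|_2\prod_{\text{components}}k^{(1-l)/2}\,n^{b+1-l}\prod_{\text{paths}}\frac\kappa k .
\end{equation}
There are four kinds of components.
\begin{itemize}
\item One leg. A cycle vanishes since $a_x$ is traceless. A path has weight $\kappa/k$.
\item The two legs of an edge $(i,j)$ with $i\ne j$. One bent wire carries no $Y$, so the term has a factor $\Omega_n^{(i,j)}$ on one side. It vanishes on our vectors.
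\item The two legs of a site. The cycle equals $k^{-1}\tr(ab)\Omega_n$, so the subtraction in $\cE^*$ removes exactly the terms containing such a cycle. Each of the two paths has weight $\kappa k^{-3/2}$.
\item All other components. They satisfy $b+1-l\le-l/4$. A given set of $j$ legs carries at most $(2m+1)^j$ partial permutations. After summing over them, each of these legs has weight $(2m+1)n^{-1/4}$, which is at most $1/k$ for large $n$.
\end{itemize}
The sum of \eqref{eq:term} over the surviving terms is therefore at most
\[
\|c_J\|_2\Big(\frac{\kappa+1}k\Big)^{m_1}\Big(\frac{(\kappa+1)^2}{k^2}+\frac{2\kappa}{k^{3/2}}\Big)^{m-m_1}.
\]
Together with $\|c_J\|_2\le k^{-m_1/2}$, this proves (a).

(b) Let $v\perp\omega_k$ be a unit vector, and write $vv^*=k^{-2}I+a\otimes I+I\otimes b^\T+c$ with $a,b$ traceless and $c$ traceless on both legs. Then $\|a\|_2,\|b\|_2\le1/k$ and $\|c\|_2\le1$. The two multiplications $x\otimes y^\T\mapsto xy$ and $x\otimes y^\T\mapsto yx$ vanish on $vv^*$, because $vv^*\omega_k=0$. So they send $c$ to a matrix $c'$ with $\|c'\|_2\le3/k$. Apart from the outer factors $R\otimes R^\T$, the expansion of $\Psi^*(c)$ is
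\[
\cY_2(c)+k^{-1}(\cY_1(c')\otimes I)\Omega_n+k^{-1}\Omega_n(\cY_1(c')\otimes I)+k^{-1}\tr(c')\,\Omega_n ,
\]
with transposes on the second leg of the first term. All four terms are $O(k^{-2})$, and so are $\Phi^*(a)$ and $\Phi^*(b)$. Hence $\langle v,\Psi(\rho)v\rangle\le\kappa k^{-2}$. By (a), $\langle\omega_k,\Psi(\rho)\omega_k\rangle\le\kappa/k$. A positive $2\times2$ block matrix is at most twice its block diagonal part, and (b) follows.

(c) For traceless $a$ we have $\|\Phi^*(a)\|\le\kappa\|a\|_2/k$. Thus $\|\Phi(\rho)-I/k\|_2\le\kappa/k$, and we apply \eqref{eq:chi} with $\tau=I/k$.
\end{proof}

The rest of the proof of Theorem \ref{thm:main} is deterministic. It uses only \eqref{eq:bell}, \eqref{eq:zeta} and Proposition \ref{prop:out}, with $n$ large.

\section{The optimal input for one conjugate pair}\label{sec:one}

Choose a unit vector $\psi_\star\in\cH$ minimizing the output entropy, and put
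\[
P=\psi_\star\psi_\star^*,\qquad\sigma=\Psi(P),\qquad h=S(\sigma)=S_{\min}(\Psi),\qquad K=\Psi^*(-\log\sigma).
\]
We have no formula for $\psi_\star$. What we need is that it is a gapped ground state of $K$ with small Schmidt coefficients.

\begin{proposition}\label{prop:one}
The following hold.
\begin{enumerate}
\item[(a)] $h=S(C)+O(1/k)$ and $C/2\le\sigma\le2C$. Moreover, $\|\sigma-k^{-2}I\|_\sigma$ and $\|C-k^{-2}I\|_\sigma$ are $O(k^{-1/2})$.
\item[(b)] $K\ge hI+\dfrac{\log k-\kappa}{k}\,(I-P)$.
\item[(c)] $\|\psi_\star\|_\infty\le n^{-b_k}$ for some $b_k>0$ depending only on $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) From the eigenvalues of $C$ we get $\|X\|_C^2\le2k^2\|X\|_2^2$ and $\|C-k^{-2}I\|_C^2\le2/k$. For a state $\rho$, equation \eqref{eq:E} reads
\[
\Psi(\rho)-C=(\langle\zeta,\rho\zeta\rangle-1)(C-k^{-2}I)+\cE(\rho).
\]
By Proposition \ref{prop:out}(a), \eqref{eq:zeta} and \eqref{eq:logC}, it follows that
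\begin{gather}
\|\Psi(\rho)-C\|_C\le\kappa k^{-1/2},\label{eq:near}\\
\Psi^*(-\log C)=S(C)I+\frac{\log k}k(I-\Omega_n)+O(1/k)\label{eq:KC}
\end{gather}
in operator norm. By \eqref{eq:chi} and \eqref{eq:near}, $D(\Psi(\rho)\|C)=O(1/k)$. Hence every unit vector $\psi$ satisfies
\[
S(\Psi[\psi])=S(C)+\frac{\log k}k\big(1-|\langle\omega_n,\psi\rangle|^2\big)+O(1/k).
\]
This gives the estimate for $h$, and also $1-|\langle\omega_n,\psi_\star\rangle|^2\le\kappa/\log k$. So $P-\Omega_n$ is $O((\log k)^{-1/2})$ times a difference of two states. Proposition \ref{prop:out}(b) and \eqref{eq:bell} now give $C/2\le\sigma\le2C$. The last claim follows from this and \eqref{eq:near}.

(b) The derivative of the logarithm at a state $\tau$ is the Schur multiplier $(\log t_i-\log t_j)/(t_i-t_j)$, where the $t_i$ are the eigenvalues of $\tau$. These numbers lie between $0$ and $(t_it_j)^{-1/2}$. Integrate along the segment from $C$ to $\sigma$, on which $\tau\ge C/2$. This gives
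\[
\big|\Tr(\Psi(\rho)-C)(\log\sigma-\log C)\big|\le2\|\Psi(\rho)-C\|_C\|\sigma-C\|_C\le\kappa/k .
\]
So $K$ differs from \eqref{eq:KC} by a scalar and an operator of norm $O(1/k)$. By Weyl's inequality, its two lowest eigenvalues differ by at least $(\log k-\kappa)/k$. Finally,
\[
\langle\psi,K\psi\rangle=S(\Psi[\psi])+D(\Psi[\psi]\|\sigma)\ge h
\]
for every unit vector $\psi$, with equality at $\psi_\star$.

(c) Put $t=\log(4k^2)$, so that $0\le-\log\sigma\le t$ and $t-h\ge1$. Let $M=(t-K)/(t-h)$. By (b), $M\psi_\star=\psi_\star$ and $\|M-P\|\le1-k^{-2}$. Expanding $t+\log\sigma$ in the basis $(u_w)$ and using \eqref{eq:Tw}, we get $\|Mx\|_\infty\le k^5\|x\|_\infty$. Since $P\omega_n=M^l\omega_n-(M-P)^l\omega_n$,
\[
\tfrac12\|\psi_\star\|_\infty\le k^{5l}n^{-1/2}+(1-k^{-2})^l .
\]
Take $l=\lfloor\log n/(20\log k)\rfloor$.
\end{proof}

Part (a) and Proposition \ref{prop:out}(c) give the strict inequality in Theorem \ref{thm:main}. Although $\psi_\star$ is close to $\omega_n$, its entropy stays strictly lower as $n\to\infty$. This is Theorem \ref{thm:det}(b).

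\begin{proposition}\label{prop:notbell}
For every $k\ge2$, almost surely $\limsup_nS_{\min}(\Psi)\le S(C)-\log k/(4k^3)$.
\end{proposition}

\begin{proof}
Let $M=\Psi^*(\Omega_k)\ge0$ and $\mu=k^{-1}+k^{-2}-k^{-3}$. Since $S(\rho)\le-\Tr\rho\log C$, equation \eqref{eq:logC} gives $S_{\min}(\Psi)\le S(C)-\lambda(\|M\|-\mu)$. Summing over Weyl unitaries, we have $\Omega_k=k^{-2}\sum_uu\otimes\bar u$. Hence $M\omega_n=A/\sqrt n$, where
\[
A=k^{-2}(I+V^*zV),\qquad z=\sum_{u\ne I}(u\otimes I)\,p\,(u\otimes I)^*,\qquad p=VV^* .
\]
From $M^2\le\|M\|M$ we get $\|M\|\ge\tr A^2/\tr A$.

The projection $p$ is almost surely asymptotically free from $M_k\otimes I$ \cite{HP}. Distinct Weyl unitaries are orthogonal, so the $k^2$ conjugates of $p$ are asymptotically free projections of trace $1/k$. In the limit, $z$ has mean $(k^2-1)/k$ and variance $(k^2-1)(k-1)/k^2$, and it is free from $p$. Compression by $p$ preserves the mean and divides the variance by $k$. Therefore
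\[
\tr A\to\mu,\qquad \tr A^2\to\mu^2+k^{-7}(k^2-1)(k-1)\ge\mu^2+\tfrac38k^{-4}.
\]
We conclude using $\mu\le5/(4k)$ and $\lambda\ge\log k$.
\end{proof}

\section{Inputs following one matching}\label{sec:matching}

In this section and the next, $1\le r\le\log n/(8\log k)$. A quantity is \emph{negligible} if it is bounded by $e^{ar}n^{-b}$, with $a,b>0$ depending only on $k$. For $\pi\in\mathcal S_r$, let $\psi_\pi$ be the product of copies of $\psi_\star$ on the edges of $\pi$, and put
\[
\sigma_\pi=\Psi^{\otimes r}[\psi_\pi],\qquad N_\pi=\sum_{s\in\pi}(I-P^s)\ \ge\ I-\psi_\pi\psi_\pi^* .
\]
The operator $N_\pi$ counts the pairs which are not in the optimal state. We show that each such pair costs entropy.

\begin{proposition}\label{prop:match}
Let $\psi\in\cH^{\otimes r}$ be a unit vector and $\pi\in\mathcal S_r$.
\begin{enumerate}
\item[(a)] If $\psi$ is $\pi$-admissible, then, up to a negligible error,
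\[
S(\Psi^{\otimes r}[\psi])\ge rh+\tfrac2k\langle\psi,N_\pi\psi\rangle .
\]
\item[(b)] If $\delta^2:=1-|\langle\psi_\pi,\psi\rangle|^2\le k^{-1}(2k)^{-2r}$, then $S(\Psi^{\otimes r}[\psi])\ge rh+\delta^2/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Permuting the bottom legs, we may assume that $\pi$ is the identity. Write $N=N_\pi$ and $\rho=\Psi^{\otimes r}[\psi]$, and use $\|\cdot\|_\sigma$ also for tensor powers of $\sigma$. By Proposition \ref{prop:one}(b),
\begin{equation}\label{eq:energy}
S(\rho)=\sum_i\langle\psi,K^{(i,i)}\psi\rangle-D(\rho\|\sigma^{\otimes r})\ge rh+\frac{\log k-\kappa}k\langle\psi,N\psi\rangle-D(\rho\|\sigma^{\otimes r}).
\end{equation}
As $k$ is large, it suffices to prove $D(\rho\|\sigma^{\otimes r})\le\frac\kappa k\langle\psi,N\psi\rangle$, up to a negligible error in (a) and exactly in (b).

Consider the map
\[
\Delta(X)=\Psi(X)-\Tr(X)\sigma=\Tr(X)(k^{-2}I-\sigma)+\langle\zeta,X\zeta\rangle(C-k^{-2}I)+\cE(X).
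\]
For a set $A$ of sites, let $\Delta_A$ act as $\Delta$ on $A$ and as the trace elsewhere. We claim that, for some $\gamma=O(1/k)$ and all admissible $\phi,\phi'$,
\begin{equation}\label{eq:Delta}
\|\Delta_A(\phi\phi'^*)\|_\sigma\le\gamma^{|A|/2}\|\phi\|\,\|\phi'\| .
\end{equation}
To see this, expand $\Delta_A$ into $3^{|A|}$ terms. Contracting one site of an admissible vector against a vector of $\cH$ leaves an admissible vector. In particular, a partial trace of $\phi\phi'^*$ over sites has the form $\sum_j\phi_j\phi_j'^*$, with admissible vectors and $\sum_j\|\phi_j\|\|\phi'_j\|\le\|\phi\|\|\phi'\|$. Proposition \ref{prop:out}(a) therefore applies to the $m$ sites carrying $\cE$, and on these sites $\|\cdot\|_\sigma\le(2k)^m\|\cdot\|_2$. Each other site of $A$ contributes $O(k^{-1/2})$ by Proposition \ref{prop:one}(a). This proves \eqref{eq:Delta}.

(a) For a set $B$ of sites, put $P_B=\prod_{i\in B}P^{(i,i)}$ and $Q_B=\prod_{i\in B}(I-P^{(i,i)})$. Let $\phi=e^{-(1+iy)\gamma N}\psi$ with $y$ real. Since $\Delta(P)=0$, we have $\Delta(X)=\Delta((I-P)X)+\Delta(PX(I-P))$. Hence
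\[
\Delta_A(\phi\phi^*)=\sum_{B\subseteq A}\Delta_A\big((Q_BP_{A\setminus B}\phi)(Q_{A\setminus B}\phi)^*\big).
\]
Each vector on the right is the image of $\psi$ under a product of one-site contractions of the form $\beta P+\beta'(I-P)$. By \eqref{eq:meet} and \eqref{eq:zeta}, such a product commutes with $Z^{(i,j)}$, $i\ne j$, up to a negligible error. By Lemma \ref{lem:gap}, these vectors are at negligible distance from admissible ones. Also $\|\Delta_A(X)\|_\sigma\le(4k)^r\|X\|_1$. So \eqref{eq:Delta} applies to them up to a negligible error.

Now $\Psi^{\otimes r}[\phi]=\sum_A\Delta_A(\phi\phi^*)\otimes\sigma^{\otimes A^c}$. The summands are orthogonal for $\|\cdot\|_\sigma$, because $\Delta$ has traceless values. By the Cauchy--Schwarz inequality, up to a negligible error uniform in $y$,
\begin{align*}
\|\Psi^{\otimes r}[\phi]\|_\sigma^2&\le\sum_A(2\gamma)^{|A|}\sum_{B\subseteq A}\|Q_B\phi\|^2\|Q_{A\setminus B}\phi\|^2\\
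&\le\Big(\sum_B(2\gamma)^{|B|}\|Q_B\phi\|^2\Big)^2=\big\langle\psi,(1+2\gamma)^Ne^{-2\gamma N}\psi\big\rangle^2\le1 .
\end{align*}
Lemma \ref{lem:interp} gives $D(\rho\|\sigma^{\otimes r})\le4\gamma\langle\psi,N\psi\rangle$, up to a negligible error.

(b) Up to a phase, $\psi=\sqrt{1-\delta^2}\,\psi_\star^{\otimes r}+\delta\phi$ with a unit vector $\phi\perp\psi_\star^{\otimes r}$. Consider $F(x)=\Psi(x\psi_\star^*)$ as a linear map from $\cH$ to the Hilbert space with norm $\|\cdot\|_\sigma$. We have $F(\psi_\star)=\sigma$. For $x\perp\psi_\star$, the matrix $F(x)=\Delta(x\psi_\star^*)$ is orthogonal to $\sigma$. Its norm is at most $\sqrt\gamma\|x\|$, by \eqref{eq:Delta} for one pair. Thus $F^*F\le P+\gamma(I-P)$, and so $\|F^{\otimes r}(\phi)\|_\sigma\le\sqrt\gamma$. Since
\[
\rho-\sigma^{\otimes r}=\delta\sqrt{1-\delta^2}\,\big(F^{\otimes r}(\phi)+F^{\otimes r}(\phi)^*\big)+\delta^2\big(\Psi^{\otimes r}[\phi]-\sigma^{\otimes r}\big),
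\]
we get $\|\rho-\sigma^{\otimes r}\|_\sigma\le2\delta\sqrt\gamma+2\delta^2(2k)^r\le\kappa\delta k^{-1/2}$. Now use \eqref{eq:chi} and $\delta^2\le\langle\psi,N\psi\rangle$.
\end{proof}

\section{Optimality of products of the one-pair minimizer}\label{sec:opt}

A general input is a superposition over many matchings. To separate them, we measure on each edge whether the input lies near $\zeta$ and $\psi_\star$, in a sense adapted to the channel. The cut is placed where the input has little weight. This is a discrete version of the IMS localization of Schr\"odinger operators \cite{CFKS}.

Put $L=k^9r$ and $\eta=k^{-10r}$. Only finitely many negligible bounds are used below. We choose $c_k\le1/(8\log k)$ so small that all of them are at most $2^{-L}$ when $r\le c_k\log n$. We write $\eps$ for any error bounded by $(kr)^\kappa2^{-L/\kappa}$. Since $k$ is large, each such error is at most $\eta$.

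\subsection*{A filtration of the input space}
Define
\[
\Gamma=\sum_{l\ge0}\mathcal T^l(P+Z),\qquad\mathcal T(X)=\frac1{2k^4}\sum_wT_wXT_w^* .
\]
Let $\Pi_a$ be the spectral projection of $\Gamma$ for the interval $(4^{-a},\infty)$, and put $\Sigma=\Pi_{4L}-\Pi_L$. We have $P+Z\le\Gamma$, $T_w\Gamma T_w^*\le2k^4\Gamma$, $\Pi_a\le4^a\Gamma$ and $\|(I-\Pi_a)\Gamma\|\le4^{-a}$. Consequently
\begin{equation}\label{eq:filt}
\|(I-\Pi_a)P\|,\ \|(I-\Pi_a)Z\|\le2^{-a},\qquad\|(I-\Pi_b)T_w\Pi_a\|\le\sqrt2\,k^2\,2^{a-b}.
\end{equation}

\begin{lemma}\label{lem:orth}
Let $E,E'$ be among $P$, $Z$, $\Sigma$ and $\Pi_a$, $a\le4L$. If the edges $s,s'$ meet, then $\|E^sE'^{s'}\|\le\eps$. Hence $\|[E^s,E'^{s'}]\|\le\eps$ whenever $s\ne s'$. Moreover, for every $\pi\in\mathcal S_r$,
\begin{equation}\label{eq:shell}
\sum_s\Sigma^s\le2N_\pi+\eps ,
\end{equation}
where the sum runs over all $r^2$ edges.
\end{lemma}

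\begin{proof}
By \eqref{eq:Tw}, $\Gamma$ is a combination of operators $xx^*$ with positive weights of sum $4$, where $\|x\|\le1$ and $\|x\|_\infty\le\max(\|\psi_\star\|_\infty,\|\zeta\|_\infty/\|\zeta\|)$. By \eqref{eq:meet}, \eqref{eq:zeta} and Proposition \ref{prop:one}(c), $\|\Gamma^s\Gamma^{s'}\|$ is negligible. Since $E,E'\le4^{4L}\Gamma$, we have $\|E^sE'^{s'}\|^2\le4^{8L}\|\Gamma^s\Gamma^{s'}\|$, which is negligible as well.

Next fix $i$, and put $A=\sum_j\Sigma^{(i,j)}$ and $s=(i,\pi(i))$. The first claim gives $\|A\|\le2$. Together with \eqref{eq:filt}, it also gives $\|AP^s\|\le\eps$. So $A\le2(I-P^s)+\eps$, and we sum over $i$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $H=\Psi^{*\otimes r}(X)$, where $X$ is Hermitian and $\|X\|\le12r\log k$. For every input state $\varrho$ and every edge $s$, there is an integer $a\in(2L,3L]$ such that $\varrho'=\Pi_a^s\varrho\Pi_a^s+(I-\Pi_a^s)\varrho(I-\Pi_a^s)$ satisfies
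\[
|\Tr H(\varrho-\varrho')|\le8k^{-2}\Tr\varrho\Sigma^s+\eps .
\]
\end{lemma}

\begin{proof}
We drop the superscript $s$. Expanding $X$ in the basis $(u_w)$ on the edge $s$ gives $H=\sum_wT_w\otimes H_w$ with $\|H_w\|\le\|X\|$. By \eqref{eq:filt}, $\|(I-\Pi_b)H\Pi_a\|\le M2^{a-b}$ for all $a,b$, where $M=k^7r$.

Put $E_b=\Pi_b-\Pi_{b-1}$ and $m_b=\Tr\varrho E_b$. We have $\Tr H(\varrho-\varrho')=2\operatorname{Re}\Tr\varrho(I-\Pi_a)H\Pi_a$, and
\[
(I-\Pi_a)H\Pi_a=(I-\Pi_a)H\Pi_L+(I-\Pi_{4L})H(\Pi_a-\Pi_L)+\sum_{L<b\le a<b'\le4L}E_{b'}HE_b .
\]
The first two terms have norm at most $M2^{-L}$. For the others,
\[
|\Tr\varrho E_{b'}HE_b|\le M2^{b-b'+1}\sqrt{m_bm_{b'}} .
\]
Average over the $L$ values of $a$. A pair with $b'-b=j$ occurs at most $j$ times, and $\sum_{j\ge1}j2^{1-j}=4$. So the average contribution of the sum is at most $(4M/L)\Tr\varrho\Sigma=4k^{-2}\Tr\varrho\Sigma$.
\end{proof}

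\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ be a unit vector minimizing the output entropy of $\Psi^{\otimes r}$, and let $\rho$ be its output. Then $S(\rho)\le rh$. Put
\[
\tau=(1-\eta)\rho+\eta k^{-2r}I,\qquad H=\Psi^{*\otimes r}(-\log\tau).
\]
We have $\|\log\tau\|\le12r\log k$ and $\langle\psi,H\psi\rangle\le rh+2\eta$.

\smallskip
\emph{Step 1: measuring the edges.} Starting from $\psi\psi^*$, apply Lemma \ref{lem:cut} to the $r^2$ edges in turn. Call $\Pi^s$ the projection chosen for the edge $s$. For a set $\alpha$ of edges, put $\Pi^s_\alpha=\Pi^s$ if $s\in\alpha$, and $\Pi_\alpha^s=I-\Pi^s$ otherwise. The final state is
\[
\varrho=\sum_\alpha p_\alpha\phi_\alpha\phi_\alpha^*,\qquad\sqrt{p_\alpha}\,\phi_\alpha=\Big(\prod_s\Pi_\alpha^s\Big)\psi ,
\]
where the $\phi_\alpha$ are unit vectors and the product follows the order of the measurements.

Measuring a projection changes the expectation of an operator by at most the norm of their commutator. By Lemma \ref{lem:orth}, the expectation of $\Sigma^s$ moves by at most $\eps$ during the whole process. Hence
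\begin{equation}\label{eq:upper}
\Tr H\varrho\le rh+8k^{-2}\sum_s\Tr\varrho\Sigma^s+O(\eta).
\end{equation}
Apply the same remark to $\Pi^s$ in each of the two branches created by its own measurement. This gives
\begin{equation}\label{eq:keep}
\sum_\alpha p_\alpha\|(I-\Pi_\alpha^s)\phi_\alpha\|^2\le\eps\qquad\text{for every edge }s .
\end{equation}

\smallskip
\emph{Step 2: each branch follows a matching.} For every $\alpha$, choose a maximal set of disjoint edges in $\alpha$ and complete it to a permutation $\pi_\alpha$. Let $s\notin\pi_\alpha$. If $s\notin\alpha$, then $\|Z^s\Pi_\alpha^s\|\le\eps$ by \eqref{eq:filt}. If $s\in\alpha$, then by maximality $s$ meets some $s'\in\alpha$, and $\|Z^s\Pi_\alpha^{s'}\|\le\eps$ by Lemma \ref{lem:orth}. With \eqref{eq:keep}, we obtain
\[
\sum_\alpha p_\alpha\sum_{s\notin\pi_\alpha}\|Z^s\phi_\alpha\|^2\le\eps .
\]
Let $d_\alpha$ be the distance from $\phi_\alpha$ to the $\pi_\alpha$-admissible unit vectors. Lemma \ref{lem:gap} gives $\sum p_\alpha d_\alpha^2\le\eps$.

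Put $\rho_\alpha=\Psi^{\otimes r}[\phi_\alpha]$ and $\nu_\alpha=\langle\phi_\alpha,N_{\pi_\alpha}\phi_\alpha\rangle$. Moving a unit input by $d$ changes the expectation of $N_\pi$ by at most $2rd$. By the Fannes--Audenaert inequality \cite{Aud}, it changes the output entropy by at most $2rd\log k+2\sqrt d$. So Proposition \ref{prop:match}(a) yields
\[
\Tr H\varrho=\sum_\alpha p_\alpha\big(S(\rho_\alpha)+D(\rho_\alpha\|\tau)\big)\ge rh+\sum_\alpha p_\alpha\Big(\frac2k\nu_\alpha+D(\rho_\alpha\|\tau)\Big)-\eps .
\]
On the other hand, \eqref{eq:shell} gives $\sum_s\Tr\varrho\Sigma^s\le2\sum p_\alpha\nu_\alpha+\eps$. Comparing with \eqref{eq:upper} and using $k\ge16$, we find
\begin{equation}\label{eq:rigid}
\sum_\alpha p_\alpha\big(k^{-1}\nu_\alpha+D(\rho_\alpha\|\tau)\big)=O(\eta).
\end{equation}

\smallskip
\emph{Step 3: one matching dominates.} We have $\|\rho_\alpha-\sigma_{\pi_\alpha}\|_1^2\le4\nu_\alpha$. By Pinsker's inequality and \eqref{eq:rigid},
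\[
\sum_\alpha p_\alpha\|\sigma_{\pi_\alpha}-\tau\|_1^2=O(k\eta).
\]
Suppose $\pi\ne\pi'$, and take $s\in\pi\setminus\pi'$. Since $\sigma\ge C/2$, we have $\Tr\sigma_\pi\Omega_k^s\ge1/(2k)$. Since $\sigma\le2C$, the marginal of $\sigma_{\pi'}$ on $s$ is a product of two states bounded by $2I/k$, so $\Tr\sigma_{\pi'}\Omega_k^s\le4/k^2$. Thus $\|\sigma_\pi-\sigma_{\pi'}\|_1\ge1/(4k)$.

It follows that at most one $\pi$ satisfies $\|\sigma_\pi-\tau\|_1<1/(8k)$. By Markov's inequality such a $\pi$ exists, and the $\alpha$ with $\pi_\alpha\ne\pi$ have total weight $O(k^3\eta)$. With \eqref{eq:rigid}, this gives $\Tr\varrho N_\pi=O(rk^3\eta)$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:filt} and Lemma \ref{lem:orth}, $N_\pi$ commutes with every $\Pi^s$ up to $\eps$. Therefore
\[
1-|\langle\psi_\pi,\psi\rangle|^2\le\langle\psi,N_\pi\psi\rangle\le\Tr\varrho N_\pi+\eps\le\kappa rk^{3-10r}\le k^{-1}(2k)^{-2r}.
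\]
Proposition \ref{prop:match}(b) applies. As $S(\rho)\le rh$, it forces $\psi=\psi_\pi$ up to a phase. Hence $S_{\min}(\Psi^{\otimes r})=rh$, and the pure minimizers are the $\psi_\pi$. Their outputs are distinct, so strict concavity of the entropy excludes mixed minimizers. The case $r=1$ shows that $\psi_\star$ is unique.
\end{proof}

\section{Inputs independent of the channel}\label{sec:det}

We now prove Theorem \ref{thm:det}(a). Here $k\ge2$ is arbitrary and $4r\le n$. A vector on $m$ top and $m$ bottom legs is \emph{traceless} if it is killed by $\Omega_n^s$ for all $m^2$ edges $s$. We shall split the input into Bell pairs and traceless vectors.

The first lemma is a weak form of the continuity of the entropy for the quantum Wasserstein distance \cite{DT}. Put $g(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)+2\theta\log k$.

\begin{lemma}\label{lem:cont}
Let $\rho,\rho'$ be states on $(\C^k)^{\otimes2r}$ with $\rho-\rho'=\sum_jX_j$, where each $X_j$ has zero partial trace over some edge. Then, for $0<\theta<1$,
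\[
|S(\rho)-S(\rho')|\le2rg(\theta)+\log(k^2/\theta)\sum_j\|X_j\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ replace each leg independently, with probability $\theta$, by the maximally mixed state. It is a mixture of Weyl conjugations whose weights have entropy at most $2rg(\theta)$. So $\tau=\mathcal D(\rho)$ satisfies $S(\tau)\le S(\rho)+2rg(\theta)$.

For an edge $s$, put $\tau_s=k^{-2}I\otimes\Tr_s\tau$. Then $\theta^2\tau_s\le\tau\le k^4\tau_s$, so $\log\tau-\log\tau_s$ is within $\log(k^2/\theta)$ of a scalar. Hence $|\Tr\mathcal D(X_j)\log\tau|\le\log(k^2/\theta)\|X_j\|_1$. Finally,
\[
S(\rho')\le S(\mathcal D(\rho'))\le-\Tr\mathcal D(\rho')\log\tau=S(\tau)+\sum_j\Tr\mathcal D(X_j)\log\tau .
\]
Exchanging $\rho$ and $\rho'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\xi,\phi\in\cH^{\otimes r}$ are deterministic, with $\Omega_n^s\xi=\xi$ and $\Omega_n^s\phi=0$, then
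\[
\E\|\Psi^{\otimes r}(\xi\phi^*)\|_1\le k^4(n^2-1)^{-1/2}\|\xi\|\,\|\phi\| .
\]
\end{lemma}

\begin{proof}
The channels outside $s$ contract the trace norm, so we may omit them. Write $\xi=\omega_n\otimes y$. Then
\[
(\Psi\otimes\mathrm{id})(\xi\phi^*)=k^{-2}\sum_wu_w^*\otimes y\phi_w^*,\qquad\phi_w=\big((T_w\omega_n)^*\otimes I\big)\phi .
\]
The law of $T_w\omega_n$ is invariant under the unitaries $U\otimes\bar U$, which act irreducibly on $\omega_n^\perp$. Since $\|T_w\omega_n\|\le1$, Schur's lemma gives $\E\|\phi_w\|^2\le\|\phi\|^2/(n^2-1)$.
\end{proof}

\begin{lemma}\label{lem:traceless}
If $m\le r$ and $\phi\in\cH^{\otimes m}$ is a deterministic traceless unit vector, then
\[
\E S(\Psi^{\otimes m}[\phi])\ge2m\log k-\kappa kr^2/n .
\]
\end{lemma}

\begin{proof}
Put $\rho=\Psi^{\otimes m}[\phi]$ and $p=4m$. Let $\gamma\in\mathcal S_p$ exchange the two copies of each leg of $\phi\otimes\phi$. The Weingarten formula \cite{CS} gives
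\[
\E\Tr\rho^2=\sum_{\alpha,\beta\in\mathcal S_p}k^{\#(\gamma\alpha^{-1})}n^{\#\alpha}\Wg(kn,\alpha^{-1}\beta)f(\beta).
\]
Here $\#$ counts cycles, and $f(\beta)$ is the expectation in $\phi\otimes\phi$ of the permutation operator of $\beta$, transposed on the bottom legs. It is a complete contraction of $\phi,\phi,\bar\phi,\bar\phi$. A wire from one of these tensors to itself joins a top leg to a bottom leg, and then $f(\beta)=0$. Otherwise $|f(\beta)|\le1$ by Lemma \ref{lem:network}.

The function $\Wg(d,\cdot)$ is the inverse of $\sum_\alpha d^{\#\alpha}\alpha$ in the group algebra. This element equals $\prod_{j=0}^{p-1}(d+J_j)$, where $J_j$ is a sum of $j$ transpositions \cite{Juc}. Hence $\sum_\beta|\Wg(d,\beta)|\le\prod_j(d-j)^{-1}$. Using also $\#(\gamma\alpha^{-1})\le2m+p-\#\alpha$, we obtain
\[
k^{2m}\,\E\Tr\rho^2\le\prod_{j=0}^{p-1}\frac{1+jk/n}{1-j/(kn)}\le e^{\kappa kr^2/n}.
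\]
The claim follows from $\E S(\rho)\ge-\log\E\Tr\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(a)]
Let $\psi\in\cH^{\otimes r}$ be a deterministic unit vector, and put $\phi_0=\psi$. Given $\phi_j$, choose an edge $s_j$ maximizing the norm of $\xi_j=\Omega_n^{s_j}\phi_j$, and put $\phi_{j+1}=\phi_j-\xi_j$. Let $d_j$ be the distance from $\phi_j$ to the traceless vectors. By Lemma \ref{lem:gap},
\[
d_j^2-d_{j+1}^2=\|\xi_j\|^2\ge d_j^2/(2r^2).
\]
So $\phi_j$ converges to a traceless vector $\phi_\infty$. Moreover $\|\xi_j\|\le2\sqrt2\,r(d_j-d_{j+1})$, whence $\sum_j\|\xi_j\|\le3r$. We have
\[
\psi\psi^*=\phi_\infty\phi_\infty^*+\sum_j\xi_j\xi_j^*+\sum_j(\xi_j\phi_{j+1}^*+\phi_{j+1}\xi_j^*).
\]
The output of the $j$-th cross term has zero partial trace over $s_j$. By Lemma \ref{lem:cross}, the expected trace norms of these outputs add up to $O(k^4r/n)$.

Each $\xi_j$ is $\omega_n$ on $s_j$ times a vector on the other legs, to which we apply the same procedure. After $r$ rounds, $\psi\psi^*$ is the sum of a state $\varrho$ and of cross terms whose outputs have total expected trace norm $O(k^4r^2/n)$. The state $\varrho$ is a deterministic mixture of products of Bell pairs and one traceless vector. Concavity, Lemma \ref{lem:traceless} and Lemma \ref{lem:cont} now give
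\[
\frac1r\,\E S(\Psi^{\otimes r}[\psi])\ge\E S(\Psi[\omega_n])-2g(\theta)-\kappa k^4\frac rn\log\frac{k^2}\theta .
\]
By concavity, this also holds for mixed inputs. Let $n\to\infty$ with $r=o(n)$, and then $\theta\to0$. In view of \eqref{eq:bell}, this proves the bound in expectation.

Replacing $V$ by $V'$ one leg at a time and using Lemma \ref{lem:cont}, we see that $r^{-1}S(\Psi^{\otimes r}(\rho_n))$ changes by at most $2g(\theta)+4\|V-V'\|\log(k^2/\theta)$. So this bounded function of $V$ has a modulus of continuity independent of $n$ and $r$. By concentration of measure on $SU(kn)$ \cite{AS}, any fixed deviation from its mean has probability exponentially small in $n$. The Borel--Cantelli lemma gives the almost sure bound. The equality case is \eqref{eq:bell}.
\end{proof}

\appendix
\section{Bounds for Wick products of random matrices on tensor products}\label{sec:wick}

We prove the norm estimate used in Section \ref{sec:outputs}. The method, which bounds the coefficient of each pairing and compares with a scalar model, is in the spirit of Buchholz \cite{Buc}. The same random matrix acts on all the legs here. Wick ordering removes the contractions responsible for the Bell state effect.

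\begin{lemma}\label{lem:network}
Consider a complete contraction of tensors in which no tensor is contracted with itself. Its modulus is at most the product of the Euclidean norms of the tensors.
\end{lemma}

\begin{proof}
Contract two tensors along all their common indices. By the Cauchy--Schwarz inequality, the norm of the result is at most the product of their norms. No self-contraction is created, so we can iterate.
\end{proof}

With $Y(a)=G^*(a\otimes I)G$ as in Section \ref{sec:outputs}, define a linear map $\cY_m:M_k^{\otimes m}\to M_n^{\otimes m}$ by
\[
\cY_m(a_1\otimes\dots\otimes a_m)={:}\,Y(a_1)\otimes\dots\otimes Y(a_m)\,{:}\ .
\]
The colons mean that each monomial in the entries of $G$ and $\bar G$ is replaced by its Wick product.

\begin{theorem}\label{thm:wick}
Almost surely, for all large $n$, all $m\le\log n/(4\log k)$ and all $c\in M_k^{\otimes m}$,
\[
\|\cY_m(c)\|\le(\kappa/k)^m\|c\|_2 .
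\]
The same bound holds after transposing any subset of the $m$ factors $M_n$.
\end{theorem}

\begin{proof}
Fix $m\ge1$, the set of transposed factors, and $c$ with $\|c\|_2=1$. Call the resulting matrix $\cY$, and let $q=\lfloor n/m\rfloor$. By the diagram formula for Wick products \cite[Chapter 3]{Jan}, $\E\Tr(\cY^*\cY)^q$ is a sum over pairings of the entries of $G$ with those of $\bar G$, in which no pair lies inside one of the $2q$ factors.

A pairing contributes $(kn)^{-2qm}$, times a power of $n$ counting loops, times a complete contraction of $2q$ copies of $c$ and $\bar c$. By Lemma \ref{lem:network}, this contraction has modulus at most $1$. The loops do not depend on $k$. So we may add the excluded pairings and compare with the case $k=1$, where $G$ becomes an $n\times n$ Gaussian matrix $G_0$ with entries of variance $1/n$:
\[
\E\|\cY\|^{2q}\le k^{-2qm}\,\E\big(\Tr(G_0^*G_0)^{2q}\big)^m\le k^{-2qm}n^m\,\E\|G_0\|^{4qm}.
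\]
The transposes do not affect the middle expression. It is standard that $(\E\|G_0\|^p)^{1/p}=O(1)$ for $p\le4n$ \cite{AS}, and $n^{1/(2q)}\le2$ for large $n$. Hence $\E\|\cY\|^{2q}\le(\kappa/k)^{2qm}$. By Markov's inequality,
\[
\mathbb P\big(\|\cY\|>(e\kappa/k)^m\big)\le e^{-2qm}\le e^{-n}.
\]
The unit sphere of $M_k^{\otimes m}$ has a $\frac12$-net with at most $5^{2k^{2m}}\le5^{2\sqrt n}$ points, and the norm of a linear map is at most twice its maximum on the net. A union bound over the net, over $m$ and over the $2^m$ sets of transposed factors gives a summable probability. We conclude by the Borel--Cantelli lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G.~Aubrun and S.~Szarek, \emph{Alice and Bob Meet Banach}, Amer. Math. Soc., 2017.

\bibitem{ASW} G.~Aubrun, S.~Szarek and E.~Werner, Hastings's additivity counterexample via Dvoretzky's theorem, \emph{Comm. Math. Phys.} 305 (2011).

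\bibitem{Aud} K.~Audenaert, A sharp continuity estimate for the von Neumann entropy, \emph{J. Phys. A} 40 (2007).

\bibitem{Bei} S.~Beigi, Sandwiched R\'enyi divergence satisfies data processing inequality, \emph{J. Math. Phys.} 54 (2013).

\bibitem{BCN} S.~Belinschi, B.~Collins and I.~Nechita, Almost one bit violation for the additivity of the minimum output entropy, \emph{Comm. Math. Phys.} 341 (2016).

\bibitem{Buc} A.~Buchholz, Operator Khintchine inequality in non-commutative probability, \emph{Math. Ann.} 319 (2001).

\bibitem{CFN} B.~Collins, M.~Fukuda and I.~Nechita, Towards a state minimizing the output entropy of a tensor product of random quantum channels, \emph{J. Math. Phys.} 53 (2012).

\bibitem{CN} B.~Collins and I.~Nechita, Random quantum channels I: graphical calculus and the Bell state phenomenon, \emph{Comm. Math. Phys.} 297 (2010).

\bibitem{CS} B.~Collins and P.~\'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006).

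\bibitem{CY} B.~Collins and S.-G.~Youn, Additivity violation of the regularized minimum output entropy, \emph{Doc. Math.} 27 (2022).

\bibitem{CFKS} H.~Cycon, R.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{DT} G.~De Palma and D.~Trevisan, The Wasserstein distance of order 1 for quantum spin systems on infinite lattices, \emph{Ann. Henri Poincar\'e} 24 (2023).

\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~Werner, Finitely correlated states on quantum spin chains, \emph{Comm. Math. Phys.} 144 (1992).

\bibitem{FN} M.~Fukuda and I.~Nechita, Asymptotically well-behaved input states do not violate additivity for conjugate pairs of random quantum channels, \emph{Comm. Math. Phys.} 328 (2014); arXiv:1212.1630.

\bibitem{FN2} M.~Fukuda and I.~Nechita, On the minimum output entropy of random orthogonal quantum channels, \emph{IEEE Trans. Inform. Theory} 64 (2018).

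\bibitem{GF} G.~Gour and S.~Friedland, The minimum entropy output of a quantum channel is locally additive, \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{GYZ} N.~Guo, P.~Yao and H.~Zhou, Exact multiplicativity under conjugate pairing: QMA($k$) parallel repetition, channel norms, and entanglement, arXiv:2612.47141.

\bibitem{Has} M.~B.~Hastings, Superadditivity of communication capacity using entangled inputs, \emph{Nature Physics} 5 (2009).

\bibitem{HW} P.~Hayden and A.~Winter, Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$, \emph{Comm. Math. Phys.} 284 (2008).

\bibitem{HP} F.~Hiai and D.~Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}, Amer. Math. Soc., 2000.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.

\bibitem{Juc} A.-A.~A.~Jucys, Symmetric polynomials and the center of the symmetric group ring, \emph{Rep. Math. Phys.} 5 (1974).

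\end{thebibliography}

\end{document}
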